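\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gt}{\widetilde g}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The optimal closure criterion]{The optimal closure criterion for globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which values of the deceleration, the pressure, the expansion rate and the cosmological constant, at a single time, force a globally hyperbolic spacetime to be spatially closed, and we find the best bound for the diameter. The result holds in every space dimension $n\ge3$ and covers accelerating universes. In the decelerating range we also prove a sharp lapse-weighted volume bound, attained only by the slices of the closed Friedmann models.
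\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C21, 53C24, 83C05}

\section{Introduction}

Can one decide whether space is finite from the way it expands at a given time? In a four-dimensional Friedmann-Lema\^itre-Robertson-Walker (FLRW) spacetime one can. The slices have curvature $\Lambda-p+(2q-1)H^2/9$, where $\Lambda$ is the cosmological constant, $p$ the pressure, $q$ the deceleration and $H$ the mean curvature. Without symmetry, closure criteria based on the Bonnet-Myers theorem were given by Galloway \cite{Ga} and by Galloway, Khuri and Woolgar \cite{GKW}. The closest result to ours is due to Catino and Roncoroni \cite[Theorem 1.5]{CR}: a complete three-dimensional slice with
\begin{equation}\label{abc}
a)\ \ q>\tfrac12,\qquad b)\ \text{ all principal pressures}\le\Lambda,\qquad c)\ \ \mathcal H:=\inf|H|>0
\end{equation}
is diffeomorphic to a quotient of $\Sp^3$, and
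\begin{equation}\label{CRd}
\diam\le\frac{\pi}{\mathcal H}\sqrt{\frac{8(10q+4)}{3(2q-1)(2q+1)}}\,.
\end{equation}
Here we replace \eqref{abc} with a single inequality, which is both necessary and sufficient for the parameters to force closure. We first state the Riemannian tool and then its application. Throughout, manifolds are connected and without boundary, and
$$
n\ge3,\qquad m:=n-2,\qquad\theta:=\frac{4m}{4m-1}.
$$

\subsection{A Bonnet-Myers type result for the lapse}
For a positive smooth function $N$ on $(M^n,g)$, set
$$
\Ric_N:=\Ric-\frac{\nabla^2N}{N}-\frac{\Delta N}{mN}\,g,\qquad\gt:=N^{2/m}g.
$$
The metric $\gt$ is familiar from the theory of static spacetimes. Lower bounds on tensors of this kind are well understood when the Hessian term is absent. Shen and Ye \cite{SY} estimated the diameter, Hong and Wang \cite{HW} showed that their constant is optimal, and Antonelli and Xu \cite{AX} found the sharp volume bound. For results with a Hessian term see \cite[Theorem 1.1]{CR} and \cite{CH}. We need the following.

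\begin{theorem}\label{tBM}
Let $(M^n,g)$ be complete, let $r$ be the distance from a point, and assume that $\Ric_N\ge(n-1)\kappa g$ for a continuous function $\kappa$.
\begin{itemize}
\item[(i)] If $\inf\kappa>0$, then $M$ is closed, $\pi_1(M)$ is finite and
$$\diam(M,g)<\pi\sqrt{\theta/\inf\kappa}\,.$$
\item[(ii)] If $\kappa\ge c/r^2$ outside a compact set, with $c>\theta/4$, then $M$ is closed.
\item[(iii)] If $\kappa\ge0$, then $\gt$ is complete and has nonnegative Ricci curvature. If moreover $n=3$ and $\kappa\not\equiv0$, then $M$ is diffeomorphic to $\RR^3$ or to a spherical space form.
\end{itemize}
\end{theorem}

Apart from the strict inequality, (i) is a special case of \cite[Theorem 1.1]{CR}. The use of $\gt$-geodesics follows \cite{SY,ENR,CR}, and the idea of deducing completeness from the second variation goes back to Fischer-Colbrie \cite{FC}; see also \cite{CMR,HW}.

\subsection{Application to General Relativity}
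Let
$$
(X,\gamma)=(I\times M^n,\,-N^2dt^2+g),\qquad \Ric_\gamma-\tfrac12R_\gamma\gamma+\Lambda\gamma=T,
$$
be a globally hyperbolic spacetime. We fix $t_0\in I$, identify $M$ with $\{t_0\}\times M$, and put
$$
\nu=\frac{\partial_t}{N},\qquad K=\frac{\partial_tg}{2N},\qquad H=\tr_gK,\qquad \Pi=\frac12\Big((\tr_gT)\,g-m\,T|_{TM}\Big).
$$
For a perfect fluid with velocity $\nu$ and pressure $p$ one has $\Pi=pg$. For $n=3$, the eigenvalues of $\Pi$ are the means $(p_i+p_j)/2$, $i\ne j$, of the eigenvalues $p_i$ of $T|_{TM}$.

\begin{definition}
Let $q,p$ be continuous functions on $M$, for instance constants. The slice has \emph{deceleration at least $q$} if, at $t=t_0$,
$$
|V|\;\nu\big(\nu|V|\big)\le-q\,\big(\nu|V|\big)^2
$$
for every nonzero $V\in TM$, extended independently of $t$. It has \emph{pressure at most $p$} if $\Pi\le pg$.
\end{definition}

The deceleration condition is the one introduced in \cite{CR}. For $n=3$ the pressure condition is weaker than the one used there. We assume nothing on $T(\nu,\cdot)$, and $T$ need not be diagonalizable. Define
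$$
A=2q-m,\qquad B=2\max\{q,1\}+m,\qquad q_n=\frac m2-\frac{n^3}{2m^2}<0 .
$$
Then $n^2B+m^2A>0$ exactly when $q>q_n$, and in this range we set
\begin{equation}\label{kappa}
c_n(q)=\frac{AB}{n^2B+m^2A},\qquad\kappa=\frac1m\left[\frac{2(\Lambda-p)}{n-1}+c_n(q)H^2\right].
\end{equation}

\begin{theorem}\label{tmain}
Assume that the slice $(M^n,g)$ is complete, with deceleration at least $q>q_n$ and pressure at most $p$. Then $\Ric_N\ge(n-1)\kappa g$ with $\kappa$ as in \eqref{kappa}, so that all three parts of Theorem \ref{tBM} apply. In particular, if $\inf\kappa>0$, then $M$ is closed, carries a metric of positive Ricci curvature, and
\begin{equation}\label{diam}
\diam(M,g)<\pi\sqrt{\frac{4n-8}{(4n-9)\inf\kappa}}\,.
\end{equation}
\end{theorem}

In the physical dimension $n=3$ the bound \eqref{diam} is $2\pi/\sqrt{3\inf\kappa}$, where
$$
\kappa=\Lambda-p+c_3(q)H^2,\qquad
c_3(q)=\begin{cases}\dfrac{3(2q-1)}{2q+26}&\text{if }-13<q\le1,\\[3mm]
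\dfrac{4q^2-1}{20q+8}&\text{if }q\ge1.\end{cases}
$$
Thus none of $a)$, $b)$, $c)$ is needed separately. For example, an accelerating universe with $q=-1/2$ and $p=0$ is closed as soon as $3\Lambda/\sup H^2>18/25$, while the FLRW threshold is $2/3$. For $p=\Lambda$, the constant in \eqref{diam} is smaller than that in \eqref{CRd} if $1/2<q<1$, and equal to it if $q\ge1$. Under $a)$ and $b)$, closure still holds if $c)$ is relaxed to $\liminf r^2H^2>1/(3c_3(q))$. If one only knows that $H\not\equiv0$, the sole further topology is $\RR^3$.

The next result shows that Theorem \ref{tmain} is optimal. Given real numbers $q,p,\Lambda,H$, let $\mathcal S(q,p,\Lambda,H)$ be the class of complete slices of globally hyperbolic spacetimes with cosmological constant $\Lambda$ that have deceleration at least $q$, pressure at most $p$ and constant mean curvature $H$.

\begin{theorem}\label{tsharp}
The following hold in every dimension $n\ge3$.
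\begin{itemize}
\item[(i)] Suppose that $q>q_n$ and $\kappa\le0$, or that $q\le q_n$ and $(q,H)\ne(q_n,0)$. Then $\mathcal S(q,p,\Lambda,H)$ contains a noncompact slice of a spatially homogeneous perfect fluid spacetime.
\item[(ii)] If $q>q_n$ and $\kappa>0$, the supremum of the diameter over $\mathcal S(q,p,\Lambda,H)$ is exactly $\pi\sqrt{\theta/\kappa}$.
\item[(iii)] For every constant $q>m/2$ there is a complete slice diffeomorphic to $\RR^n$, with deceleration at least $q$ and pressure at most $p=\Lambda$, on which $\kappa>0$ and $r^2\kappa\to\theta/4$.
\end{itemize}
\end{theorem}

In the one remaining case $(q,H)=(q_n,0)$, Theorem \ref{tmain} and parts (i) and (ii) hold with the same proofs, reading $c_n(q)H^2$ as $0$.

The FLRW model with parameters $q,p,\Lambda,\mathcal H$ has spatial curvature
$$
\kappa_0=\frac1m\left[\frac{2(\Lambda-p)}{n-1}+\frac{2q-m}{n^2}\,\mathcal H^2\right].
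$$
It does not maximize the diameter (see Remark \ref{rcom}). It is, however, extremal for a weighted volume. Let $\omega_n$ be the volume of the unit $n$-sphere.

\begin{theorem}\label{tvol}
Assume that the slice is complete, with deceleration at least $q$, pressure at most $p$ and $|H|\ge\mathcal H$, for constants $q\ge m/2$, $p\le\Lambda$ and $\mathcal H\ge0$ such that $\kappa_0>0$. Then $M$ is closed and $u=N^{n/m}$ satisfies
\begin{equation}\label{vol}
\frac{\left(\int_Mu\,dV_g\right)^2}{\int_Mu^2\,dV_g}\le\frac{\omega_n\,\kappa_0^{-n/2}}{|\pi_1(M)|}.
\end{equation}
Equality holds if and only if $N$ is constant on $M$ and $g$ has constant sectional curvature $\kappa_0$.
\end{theorem}

For freely falling observers $N$ is constant on $M$, and the left-hand side of \eqref{vol} is $\mathrm{Vol}(M,g)$. In that case \eqref{abc} gives the sharp bound
$$
\mathrm{Vol}(M^3,g)\le\frac{54\pi^2}{|\pi_1(M)|\,(2q-1)^{3/2}\,\mathcal H^3}.
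$$
We do not know whether the weight in \eqref{vol} can be removed for a general lapse. The proof combines an algebraic estimate with a recent volume inequality of Kwong \cite{Kw}, a strategy used by Lai \cite{Lai} for $\sigma_k$-curvatures.

\section{A Bonnet-Myers type result for the lapse: proof of Theorem \ref{tBM}}

Write $N=e^{mf}$, so that $\gt=e^{2f}g$. The conformal change formula gives
\begin{equation}\label{conf}
\begin{aligned}
\Ric_{\gt}&=\Ric-m(\nabla^2f-df\otimes df)-(\Delta f+m|\nabla f|^2)g\\
&=\Ric_N+m(n-1)\,df\otimes df.
\end{aligned}
\end{equation}
Consider a $\gt$-minimizing geodesic, with $\gt$-arclength $\tau$ and $g$-arclength $s$, so that $d\tau=e^fds$. By \eqref{conf} and the second variation formula,
\begin{equation}\label{sv1}
\int\varphi_\tau^2\,d\tau\ge\int\left(\kappa e^{-2f}+mf_\tau^2\right)\varphi^2\,d\tau
\end{equation}
for all Lipschitz $\varphi$ vanishing at the endpoints. With $\varphi=e^{f/2}\psi$ this reads $\int(\psi_s+\frac12f_s\psi)^2ds\ge\int(\kappa+mf_s^2)\psi^2ds$. Completing the square, we obtain
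\begin{equation}\label{sv2}
\theta\int\psi_s^2\,ds\ge\int\kappa\psi^2\,ds+\frac{4m-1}{4}\int\Big(f_s\psi-\frac{2\psi_s}{4m-1}\Big)^2ds.
\end{equation}
Let $o$ be the point from which $r$ is measured.

\begin{lemma}\label{lray}
If $M$ is noncompact, there is a curve $\sigma:[0,\infty)\to M$ starting at $o$ and parametrized by $g$-arclength, such that every subarc is $\gt$-minimizing and $r(\sigma(s))\to\infty$. If $\gt$ is incomplete, $\sigma$ can be chosen of finite $\gt$-length.
\end{lemma}

\begin{proof}
Since $\{r\le R\}$ is compact, there is a $\gt$-shortest curve $\sigma_R$ from $o$ to $\{r=R\}$. It is a minimizing $\gt$-geodesic of $g$-length at least $R$. Its $\gt$-length $L_R$ is nondecreasing in $R$. If $L_R\to\infty$, then $\gt$-bounded sets are relatively compact and $\gt$ is complete.

The $\gt$-geodesics, parametrized by $g$-arclength, define a flow on the $g$-unit tangent bundle, and this flow is complete because $g$ is. Hence a subsequence of the $\sigma_R$ converges locally smoothly to a curve $\sigma$ on $[0,\infty)$. Its subarcs are $\gt$-minimizing and its $\gt$-length is at most $\lim L_R$.

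Suppose that $\sigma(s_j)\to x$ for some $s_j\to\infty$. Then $\sigma$ has finite $\gt$-length $d_{\gt}(o,x)$, so $\sigma(s)\to x$. Thus $\sigma$ stays in a compact set and has finite $g$-length, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tBM}]
We start with (ii). If $M$ is noncompact, take $\sigma$ from Lemma \ref{lray}. Since $r(\sigma(s))\le s$, we have $\kappa\ge c/s^2$ along $\sigma$ for $s\ge s_0>0$. Choose $a>0$ with $\theta(\frac14+a^2)<c$, and let $\psi=\sqrt s\,\sin(a\log(s/s_0))$ on $[s_0,s_0e^{\pi/a}]$. Then $-\psi_{ss}=(\frac14+a^2)\psi/s^2$, so $\theta\int\psi_s^2<\int\kappa\psi^2$. This contradicts \eqref{sv2}.

In case (i), $M$ is closed by (ii), and $\pi_1(M)$ is finite because $\Ric_{\gt}>0$. Join two points at $g$-distance $\diam(M,g)$ by a $\gt$-minimizing geodesic, of $g$-length $l\ge\diam(M,g)$, and take $\psi=\sin(\pi s/l)$ in \eqref{sv2}. The last integrand is positive at $s=0$. Therefore $\theta\pi^2/l^2>\inf\kappa$.

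In case (iii), $\Ric_{\gt}\ge0$ by \eqref{conf}. Suppose that $\gt$ is incomplete, and take $\sigma$ from Lemma \ref{lray}, of $\gt$-length $L<\infty$. Substitute $\tau=L(1-e^{-x})$ and $\varphi=e^{-x/2}\xi(x)$ in \eqref{sv1}. Since $\kappa\ge0$ and $m\ge1$,
$$
\int_0^\infty f_x^2\,\xi^2\,dx\le\int_0^\infty\Big(\xi_x^2+\frac{\xi^2}{4}\Big)dx
$$
for all compactly supported Lipschitz $\xi$ with $\xi(0)=0$. Given $z>1$, let $\xi=1$ on $[1,z]$ and let it decrease linearly to zero at $0$ and at $z+1$. We get $\int_1^zf_x^2\,dx\le(z+9)/4$, and by Cauchy-Schwarz
$$
|f(z)-f(1)|\le\tfrac12\sqrt{(z-1)(z+9)}\le\tfrac z2+2 .
$$
So the $g$-length of $\sigma$, which is $L\int_0^\infty e^{-f-x}dx$, is finite. This contradiction proves that $\gt$ is complete.

Finally, let $n=3$ and $\kappa\not\equiv0$, so that $\Ric_{\gt}$ is positive definite at some point. If $M$ is closed, it carries a metric of positive Ricci curvature by \cite{Au,Eh}, and it is a spherical space form by \cite{Ha}. By \cite{Liu}, a complete noncompact three-manifold with nonnegative Ricci curvature is diffeomorphic to $\RR^3$ unless its universal cover splits off a line isometrically. Positivity at one point excludes the splitting.
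\end{proof}

\section{Application to General Relativity: proof of Theorems \ref{tmain} and \ref{tvol}}

We identify symmetric two-tensors with endomorphisms by means of $g$. Time derivatives are taken on covariant components. Set
$$
D=K^2-\frac{\partial_tK}{N},\qquad\Psi=mD+(\tr D)g+m(K^2-HK).
$$

\begin{lemma}\label{lid}
On every slice,
\begin{equation}\label{star}
m\,\Ric_N=2(\Lambda g-\Pi)+\Psi .
\end{equation}
The deceleration is at least $q$ if and only if
\begin{equation}\label{dec}
D(v,v)\ge|Kv|^2+(q-1)K(v,v)^2\qquad\text{for all unit }v\in TM.
\end{equation}
\end{lemma}

\begin{proof}
The standard $n+1$ decomposition of the Ricci tensor reads
\begin{align*}
\Ric_\gamma|_{TM}&=\Ric-\frac{\nabla^2N}{N}+\frac{\partial_tK}{N}+HK-2K^2,\\
\Ric_\gamma(\nu,\nu)&=\frac{\Delta N}{N}-\frac{\partial_tH}{N}-|K|^2=\frac{\Delta N}{N}+\tr D .
\end{align*}
Hence $m\,\Ric_N=m\,\Ric_\gamma|_{TM}-\Ric_\gamma(\nu,\nu)g+\Psi$. With $\mathcal T=T-\Lambda\gamma$, the Einstein equation gives $\Ric_\gamma=\mathcal T-\frac{\tr_\gamma\mathcal T}{n-1}\gamma$. Since $\tr_\gamma\mathcal T+\mathcal T(\nu,\nu)=\tr_g\mathcal T$,
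$$
m\,\Ric_\gamma|_{TM}-\Ric_\gamma(\nu,\nu)g=m\mathcal T|_{TM}-(\tr_g\mathcal T)g=2(\Lambda g-\Pi).
$$
This proves \eqref{star}. The second claim follows from
$$
\nu|V|=\frac{K(V,V)}{|V|},\qquad\nu\big(\nu|V|\big)=\frac{|KV|^2-D(V,V)}{|V|}-\frac{K(V,V)^2}{|V|^3}.
$$
\end{proof}

Condition \eqref{dec} is not quadratic in $v$, so it matters on which vectors it is tested. In each two-plane, the best choice is the principal directions of $K$ if $q\ge1$, and their bisectors if $q\le1$.

\begin{lemma}\label{lalg}
Assume \eqref{dec}. For every orthonormal basis $\{e_i\}$, with $k_i=K(e_i,e_i)$,
\begin{equation}\label{alg}
\Psi(e_i,e_i)\ge\sum_{j\ne i}\left[A\Big(\frac{k_i+k_j}{2}\Big)^2+B\Big(\frac{k_j-k_i}{2}\Big)^2\right].
\end{equation}
\end{lemma}

\begin{proof}
From the definition of $\Psi$,
\begin{equation}\label{planes}
\Psi(e_i,e_i)=\sum_{j\ne i}\left[D_{ii}+D_{jj}-m\,(K_{ii}K_{jj}-K_{ij}^2)\right].
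\end{equation}
Let $\mu\pm\beta$ be the eigenvalues of the form $K$ restricted to the plane spanned by $e_i$ and $e_j$. Then
$$
\mu=\frac{k_i+k_j}2,\qquad\beta^2\ge\Big(\frac{k_j-k_i}2\Big)^2,\qquad K_{ii}K_{jj}-K_{ij}^2=\mu^2-\beta^2.
$$
The trace $D_{ii}+D_{jj}$ can be computed in any orthonormal basis of the plane. Using the eigenvectors, \eqref{dec} and $|Kv|^2\ge K(v,v)^2$, it is at least $2q(\mu^2+\beta^2)$. Each of the two bisectors has $K(v,v)=\mu$ and $|Kv|^2\ge\mu^2+\beta^2$, so the trace is also at least $2q\mu^2+2\beta^2$. Thus the $j$-th term of \eqref{planes} is at least $A\mu^2+B\beta^2$. As $B>0$, \eqref{alg} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Let $e_1$ be a unit vector. Choose an orthonormal basis $e_2,\dots,e_n$ of $e_1^\perp$ with $k_2=\dots=k_n$. Such a basis exists by induction, since a quadratic form takes the mean of its eigenvalues on some unit vector. Write $k_1=\mu-\delta$ and $k_2=\mu+\delta$. Then
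$$
H=n\mu+m\delta,\qquad\Psi(e_1,e_1)\ge(n-1)(A\mu^2+B\delta^2)
$$
by Lemma \ref{lalg}. Since $q>q_n$, the identity
\begin{equation}\label{square}
(n^2B+m^2A)(A\mu^2+B\delta^2)=AB\,(n\mu+m\delta)^2+(mA\mu-nB\delta)^2
\end{equation}
gives $\Psi\ge(n-1)c_n(q)H^2g$, whatever the sign of $A$. By \eqref{star}, $\Ric_N\ge(n-1)\kappa g$. The remaining claims follow from Theorem \ref{tBM} and \eqref{conf}.
\end{proof}

For the volume we need an elementary inequality. We write $G(x)$ for the geometric mean of nonnegative numbers $x_1,\dots,x_n$.

\begin{lemma}\label{lgm}
Let $k\in\RR^n$, $\bar k=\frac1n\sum_ik_i$ and $x_i=\frac{|k|^2+mk_i^2}{2(n-1)}$. Then $G(x)\ge\bar k^2$, with equality only if all the $k_i$ are equal.
\end{lemma}

\begin{proof}
The case $\bar k=0$ is clear, so we may normalize $|k|^2=n$ and $0<\bar k\le1$. For all real $z$,
$$
\log\frac{1+z^2}{2}\ge2(z-1)-\frac{z^2-1}{2},
$$
because the difference vanishes at $z=1$ and has derivative $(z-1)(z^2-z+2)/(1+z^2)$. With $\alpha=m/(n-1)\in(0,1)$ we have $x_i=(1-\alpha)+\alpha(1+k_i^2)/2$. By concavity of the logarithm,
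$$
\log G(x)\ge\frac\alpha n\sum_i\log\frac{1+k_i^2}{2}\ge2\alpha(\bar k-1)\ge2(\bar k-1)\ge2\log\bar k .
$$
Equality forces $\bar k=1$, that is, $k_i=1$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tvol}]
The assumptions give $\inf\kappa>0$, so $M$ is closed and $\pi_1(M)$ is finite. At a given point, let $\{e_i\}$ be an orthonormal eigenbasis of $\Ric_N/(n-1)$, with eigenvalues $\lambda_i$. Let $k_i=K(e_i,e_i)$, let $x_i$ be as in Lemma \ref{lgm}, and put $a=2(\Lambda-p)/(n-1)\ge0$. Since $B\ge A\ge0$, the $j$-th term of \eqref{alg} is at least $A(k_i^2+k_j^2)/2$. So \eqref{star} gives $m\lambda_i\ge a+Ax_i$. By superadditivity of the geometric mean and Lemma \ref{lgm},
\begin{equation}\label{det}
m\,G(\lambda)\ge a+A\,G(x)\ge a+A\frac{H^2}{n^2}\ge m\kappa_0 .
\end{equation}
If $G(\lambda)=\kappa_0$, then $m\lambda_i=a+Ax_i$ for all $i$, and either $A=0$ or the $x_i$ coincide. In both cases $\lambda_i=\kappa_0$ for all $i$.

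Kwong's inequality (\cite[Theorem 10]{Kw}; see also \cite{Lai}) states that a closed connected manifold $(Y^n,h)$ with $\Ric_h>0$ satisfies
$$
\mathrm{Vol}(Y,h)^2\le\omega_n\int_Y{\det}_h\Big(\frac{\Ric_h}{n-1}\Big)^{-1/2}dV_h .
$$
We apply it to the universal cover of $(M,\gt)$. We have $dV_{\gt}=u\,dV_g$ and, by \eqref{conf} and \eqref{det},
$$
{\det}_{\gt}\Big(\frac{\Ric_{\gt}}{n-1}\Big)=u^{-2}\,{\det}_g\Big(\frac{\Ric_N}{n-1}+m\,df\otimes df\Big)\ge u^{-2}\kappa_0^n .
$$
This gives \eqref{vol}. If equality holds, then $df=0$ and $G(\lambda)=\kappa_0$ everywhere. Hence $\Ric=(n-1)\kappa_0g$ and the universal cover has volume $\omega_n\kappa_0^{-n/2}$, so it is round by the equality case of Bishop's theorem. The converse is clear.
\end{proof}

\begin{remark}\label{rbray}
For $n=3$ the assumptions of Theorem \ref{tvol} give $\kappa\ge\frac9{10}\kappa_0$, because $0\le A\le B$. If $N$ is constant, we thus have $\Ric\ge\frac95\kappa_0g$, and $R\ge6\kappa_0$ by \eqref{det}. In this case the theorem also follows from Bray's football theorem, in the form given in \cite[Corollary 5.4]{Br}.
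\end{remark}

\section{Optimality: proof of Theorem \ref{tsharp}}

All the examples use the same $K$ and $D$. Given a unit vector $e$ and real numbers $\mu,\delta$, let $q^+=\max\{q,1\}$ and
\begin{equation}\label{KD}
K=(\mu+\delta)g-2\delta\,e^\flat\otimes e^\flat,\qquad D=q^+K^2+(q-q^+)(2\mu K-\mu^2g).
\end{equation}
This pair satisfies \eqref{dec}, since the difference of the two sides is
$$
(q^+-1)\big(|Kv|^2-K(v,v)^2\big)+(q^+-q)\big(K(v,v)-\mu\big)^2\ge0 .
$$
The tensor $\Psi$ has $e$ as an eigenvector and is a multiple of $g$ on $e^\perp$. By \eqref{planes},
\begin{equation}\label{Psie}
\tr K=n\mu+m\delta,\qquad\Psi(e,e)=(n-1)(A\mu^2+B\delta^2).
\end{equation}
For $q>q_n$ we call $(\mu,\delta)$ \emph{optimal} if $n\mu+m\delta=H$ and $mA\mu=nB\delta$. There is exactly one such pair, and by \eqref{square} it satisfies
\begin{equation}\label{opt}
2(\Lambda-p)+\Psi(e,e)=m(n-1)\kappa .
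\end{equation}

\begin{proof}[Proof of Theorem \ref{tsharp} (i)]
We can choose $(\mu,\delta)$ on the line $n\mu+m\delta=H$ so that
$$
p':=\Lambda+\tfrac12\Psi(e,e)\le p .
$$
For $q>q_n$ the optimal pair works. In the other case, $A<0$ and the function
$$
n^2(A\mu^2+B\delta^2)=(n^2B+m^2A)\delta^2-2mAH\delta+AH^2
$$
is unbounded below on the line.

Let $M=\RR\times\Sigma$ with $g=ds^2+g_\Sigma$, $N=1$ and $e=\partial_s$, where $\Sigma^{n-1}$ is the simply connected space form of curvature $\varsigma$. Choose $\varsigma$ so that $m^2\varsigma=2(\Lambda-p')+\Psi(v,v)$ for unit $v\perp e$. Then \eqref{star} holds with $\Pi=p'g$.

Now consider the metrics $\gamma=-dt^2+a(t)^2ds^2+b(t)^2g_\Sigma$, of Kantowski-Sachs type. For these, \eqref{star} with $\Pi=p'g$ is a system of two second order ODEs. It can be solved for $\ddot a,\ddot b$, because $D\mapsto mD+(\tr D)g$ is invertible. Take the local solution with $a(0)=b(0)=1$, $\dot a(0)=\mu-\delta$ and $\dot b(0)=\mu+\delta$. The spacetime is globally hyperbolic and induces the pair \eqref{KD} at $t=0$. Since $\Pi$ determines $T|_{TM}$, we have $T|_{TM}=p'g$. Since $K$ is parallel, the Codazzi equation gives $T(\nu,\cdot)|_{TM}=0$. So the matter is a perfect fluid of pressure $p'\le p$.
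\end{proof}

For the other two parts we cap thin warped products along which \eqref{sv2} is almost an equality. A construction of this kind, without the Hessian term, appears in \cite{HW}. We use three observations.

\smallskip
\noindent\emph{Realizing the data.} Let $g$ and $N^{-2}g$ be complete, and let $K,D$ be smooth symmetric tensors with $NK$ and $N^2D$ bounded. For $|t|$ small, put
\begin{equation}\label{real}
\gamma=-N^2dt^2+g+2tNK+t^2N^2(K^2-D),
\end{equation}
and define $T$ by the Einstein equation. The spatial part of $\gamma$ is at least $g/2$. Hence causal curves have bounded speed in the complete metric $N^{-2}g$, and the slices are Cauchy. The tensors induced at $t=0$ are $K$ and $D$. By \eqref{star}, the pressure is at most $p$ exactly when
\begin{equation}\label{goal}
m\,\Ric_N\ge2(\Lambda-p)g+\Psi .
\end{equation}

\smallskip
\noindent\emph{Warped products.} Given smooth functions $\lambda(s)>0$ and $0\le\zeta(s)\le1$, let $w$ and $y$ satisfy
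\begin{equation}\label{ode}
w'=-\lambda-\Big(1-\frac{2\zeta-\zeta^2}{4m}\Big)w^2,\qquad y=\frac{\zeta w}{2m}.
\end{equation}
For $\eps>0$ and fixed primitives, define
$$
g=ds^2+\phi^2g_{\Sp^{n-1}},\qquad\phi=\eps\exp\int(w-y),\qquad N=\exp\Big(m\int y\Big).
$$
With $x=\phi'/\phi=w-y$, equation \eqref{ode} says that $\lambda=-w'-x^2-xy-my^2$. The radial and tangential eigenvalues of $\Ric$ are $-(n-1)(x'+x^2)$ and $-x'-x^2+m(\phi^{-2}-x^2)$. Those of $\nabla^2N/N$ are $my'+m^2y^2$ and $mxy$. Hence those of $\Ric_N$ are
\begin{equation}\label{eig}
(n-1)\lambda\qquad\text{and}\qquad\lambda+m(\phi^{-2}-w^2+y^2).
\end{equation}
Only the term $\phi^{-2}$ depends on $\eps$.

\smallskip
\noindent\emph{Caps.} Suppose that $\lambda=b^2$ is constant and $\zeta=0$ for $s\le s_1$, and that $w$ is defined at $s_1$. Then $w=b\cot b(s-s_*)$ on a maximal interval $(s_*,s_1]$. There $N$ is constant and $\phi=\eps_1b^{-1}\sin b(s-s_*)$, with $\eps_1$ proportional to $\eps$. If $\eps_1<1$, all sectional curvatures are at least $b^2$, and there is a conical point at $s_*$. Near that point,
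$$
g=\frac{d\phi^2}{F(\phi)}+\phi^2g_{\Sp^{n-1}},\qquad F=\eps_1^2-b^2\phi^2 .
$$
Replace $F$ with $F+(1-\eps_1^2)\chi(\phi)$, where $\chi$ is a nonincreasing cutoff with small support, equal to $1$ near $0$. The new metric closes up smoothly, being round near the pole. Its curvatures $-F'/(2\phi)$ and $(1-F)/\phi^2$ are still at least $b^2$. We obtain a smooth cap on which $N$ is constant and $\Ric_N\ge(n-1)b^2g$.

\begin{proof}[Proof of Theorem \ref{tsharp} (ii)]
The upper bound is \eqref{diam}. For the lower bound, fix $0<\ell<\frac\pi2\sqrt{\theta/\kappa}$. Choose $b^2\ge\kappa$ such that
\begin{equation}\label{bigb}
2(\Lambda-p)g+\Psi\le m(n-1)b^2g
\end{equation}
for all $(\mu,\delta)$ on the segment from the optimal pair to $(H/n,0)$. Take $\lambda,\zeta$ even, with $\kappa\le\lambda\le b^2$ and
$$
(\lambda,\zeta)=(\kappa,1)\ \text{ for }|s|\le\ell,\qquad(\lambda,\zeta)=(b^2,0)\ \text{ for }|s|\ge\ell+\eta .
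$$
The solution of \eqref{ode} with $w(0)=0$ equals $-\sqrt{\theta\kappa}\,\tan(s\sqrt{\kappa/\theta})$ on $[-\ell,\ell]$. Since $|w'|\le b^2+w^2$, it exists for $|s|\le\ell+\eta$ if $\eta$ is small. For small $\eps$, capping both ends gives a metric on $\Sp^n$ of diameter at least $2\ell$.

Define $K,D$ by \eqref{KD} with $e=\partial_s$, using the optimal pair on $\{|s|\le\ell+\eta\}$. In the caps, move $(\mu,\delta)$ along the segment so that $\delta=0$ near the poles. Then $K$ and $D$ are smooth and $\tr K\equiv H$. In the caps \eqref{goal} follows from \eqref{bigb}. Between them both sides of \eqref{goal} are diagonal. The radial inequality follows from \eqref{opt} and $\lambda\ge\kappa$, and the tangential one holds for small $\eps$ by \eqref{eig}. So \eqref{real} gives a slice in $\mathcal S(q,p,\Lambda,H)$, and $2\ell$ is as close to $\pi\sqrt{\theta/\kappa}$ as we wish.
\end{proof}

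\begin{proof}[Proof of Theorem \ref{tsharp} (iii)]
Here $c_n(q)>0$. Define $H_1>0$ by $c_n(q)H_1^2=m\theta/4$, so that $H=H_1/s$ corresponds to $\kappa=\theta/(4s^2)$. Choose $b^2\ge\theta$ so that \eqref{bigb} holds on the above segments for all $H\in[H_1,2H_1]$. For $s\ge1$, the functions
$$
\zeta=1,\qquad\lambda=\frac{\theta}{4s^2},\qquad w=\frac{\theta}{2s}
$$
solve \eqref{ode}. Extend $(\lambda,\zeta)$ to be $(b^2,0)$ for $s\le1-\eta$, with $\theta/(4s^2)\le\lambda\le b^2$ on $[1-\eta,1]$. As before, $w$ extends to $1-\eta$ if $\eta<1/2$ is small, and capping gives a complete metric on $\RR^n$.

For $s\ge1-\eta$ use the optimal pair for $H=H_1/s$. In the cap deform it, through the segments just considered, to a constant pair with $\delta=0$. For $s\ge1$, $\phi$ is a constant multiple of $\eps s^{(2m-1)/(4m-1)}$, while $w^2$, $y^2$ and $\Psi$ are $O(s^{-2})$. Hence, for small $\eps$, the term $\phi^{-2}$ dominates on the whole end, and \eqref{goal} follows as in (ii). Finally, $N$ grows like $s^{\theta/4}$ and $\theta/4<1$. Thus $N^{-2}g$ is complete, $NK$ and $N^2D$ are bounded, and \eqref{real} gives the required spacetime.
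\end{proof}

\begin{remark}\label{rcom}
No energy condition is imposed on the examples. Those in (i) have zero momentum density $T(\nu,\cdot)|_{TM}$, so the closure criterion remains exact if one requires $\nu$ to be an eigenvector of $T$, as in \cite{CR}. Those in (ii) and (iii) have in general nonzero momentum density, and we have not determined the best diameter bound in this smaller class. However, the proof of (ii) also works with $\delta\equiv0$ and with $\kappa_0$ in place of $\kappa$, where $\mathcal H=|H|$. It then gives umbilic slices with zero momentum density and diameter close to $\pi\sqrt{\theta/\kappa_0}$, which exceeds the FLRW value $\pi/\sqrt{\kappa_0}$. By Remark \ref{rbray}, for $n=3$, $q\ge1/2$ and $p\le\Lambda$, the bound \eqref{diam} is therefore within a factor $\sqrt{10/9}<1.06$ of the best one in the smaller class.
\end{remark}

\end{document}
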